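# Relaxation of an easy-plane ferromagnetic Bose gas to a single temperature

Claude

*Autonomous unpublished manuscript*

**Energy and momentum conservation leave a one-dimensional quantum gas few ways to equilibrate. Nevertheless, Prüfer et al. [1] found that the three quasiparticle branches of an easy-plane spin-1 condensate end up at one temperature. Their evidence is a fit at one point of the phase diagram, and the mechanism was left open. Here we derive this behaviour within quasiparticle kinetic theory, for the whole easy-plane phase. We obtain the relevant collision amplitudes in closed form and show that an arbitrarily weak variation of the density makes them sufficient for thermalization. Every stationary state is either thermal, with one temperature and no chemical potentials, or consists only of slow magnons. Above an explicit entropy threshold the gas relaxes to the thermal state, even from far from equilibrium. The time it spends at a distance larger than δ from thermal states is at most of order δ⁻². The calculated two-magnon lifetime of the Higgs mode is about four seconds for the experimental parameters.**

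One-dimensional Bose gases are known for their reluctance to thermalize [2]. In a single-component gas, equilibration relies on weak effects such as virtual transverse excitations [3] or diffusion in a trap [4]. A spin-1 gas has more options. Its easy-plane phase carries three Bogoliubov branches [5,6], and a quasiparticle of one branch can split into two of another.

Damping rates have been calculated for spinor gases in other settings [7,8] and for two-component gases, including one-dimensional ones [9]. Closest in structure to our problem is the diatomic chain, for which Pezzi et al. obtained three-wave kinetic equations and an H-theorem [10]. In one dimension, however, an H-theorem does not identify the final state. The uniqueness theorems of refs. [11,12] concern two or more dimensions, and the convergence theorem of ref. [13] concerns a discretized single branch. To our knowledge, neither uniqueness nor convergence has been shown for the spinor gas.

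Here we consider a spin-1 gas with zero longitudinal magnetization between reflecting walls at $x=\pm L/2$, and set $\hbar=k_B=1$. We make three assumptions on the system:

- The couplings obey $c_1<0$ and $c_0>2|c_1|$. This includes ⁸⁷Rb [1] and ⁷Li [14].
- The quadratic Zeeman shift obeys $0<q<q_c(x)\equiv2n(x)|c_1|$ everywhere in the closed box.
- The condensate density $n(x)$ is even, Lipschitz continuous, non-increasing in $|x|$ and not exactly constant.

The density variation may be arbitrarily small. In ref. [1], the residual 1.7 Hz confinement corresponds to about ten per cent across the 100 μm box.

We label the magnon, the Goldstone mode of the spin orientation, by $s$. Density and spin length hybridize into a gapless branch ($-$) and a branch ($+$) with the Higgs gap $\Delta=\sqrt{q_c^2-q^2}$. Magnons take part in two kinds of resonant process:

$$\text{decay:}\quad \pm\leftrightarrow s+s,\qquad\qquad \text{emission:}\quad s\leftrightarrow s+\pm .\tag{1}$$

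For the lower branch, neither amplitude vanishes at any non-zero momentum (see Methods).

We describe the occupations $f_j(x,k,t)$ by the golden-rule Boltzmann equation [15], with all three-quasiparticle processes included. At weak coupling a quasiparticle completes many orbits between collisions, so we average the equation over orbits [16]. A process $0\leftrightarrow1+2$ is balanced when

$$z_0=z_1z_2,\qquad z=f/(1+f).\tag{2}$$

At constant density, each $\pm$ mode decays into exactly one magnon pair. The decays can then be balanced for any magnon distribution, simply by defining $z_\pm$ through Eq. (2).

A varying density removes this freedom. The magnon dispersion does not depend on $n$, but the other two dispersions do. A $\pm$ quasiparticle therefore meets a continuum of magnon pairs along its orbit, and Eq. (2) becomes a functional equation in two independent energies. The decays then enforce a common temperature and chemical potentials $\mu_\pm=2\mu_s$. Emission sets these chemical potentials to zero.

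One obstruction remains, because slow magnons cannot emit. We call a state *frozen* if it contains only magnons of kinetic energy $\epsilon_k=k^2/2M\le\epsilon_*\equiv2\min_xq_c$. Frozen stationary states exist at every total energy, so thermalization requires some condition on the initial state. Let $S_*(\mathcal E)$ be the largest entropy of a frozen state with energy at most $\mathcal E$. It obeys

$$S_*(\mathcal E)\le N_*\Big[3+\ln\Big(\frac13+\frac{\mathcal E}{N_*\epsilon_*}\Big)\Big],\qquad N_*=\frac{L}{\pi}\sqrt{2M\epsilon_*}.\tag{3}$$

To state the result, let $f_T=(e^{\omega_j/T}-1)^{-1}$ on all three branches. Let $T_E$ and $T_S$ be the temperatures at which $f_T$ has the initial energy $\mathcal E_0<\infty$ and the initial entropy $S_0$, respectively. On a momentum window $W=\{0<k_{\min}\le|k|\le k_{\max}\}$ we measure distances by

$$\|f\|_W=\sum_j\int dx\int_W\frac{dk}{2\pi}|f_j|,\qquad d_W(f)=\min_{T_S/2\le T\le2T_E}\|f-f_T\|_W .$$

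We prove three statements.

**(i) Uniqueness.** Every stationary state of finite energy is either some $f_T$ or frozen.

**(ii) Thermalization.** Suppose $S_0>S_*(\mathcal E_0)$. For every solution there is one temperature $T\in[T_S,T_E]$ such that $\|f(t)-f_T\|_W\to0$ for all $W$. The limit $t\to\infty$ is taken outside a set of times of finite total length.

**(iii) Time bound.** Under the same condition,

$$\int_0^\infty d_W(f(t))^2\,dt\le C\,\big(S[f_{T_E}]-S_0\big).\tag{4}$$

The constant $C$ depends on the system and on $W$, but on the initial state only through $\mathcal E_0$ and $S_0$. The total time spent with $d_W>\delta$ is therefore at most of order $\delta^{-2}$.

No smoothness of $f$ and no closeness to equilibrium is assumed, and whole branches may start empty. The Bogoliubov structure factors are linear in the $f_j$, with coefficients that are bounded on $W$. They therefore converge, in the same sense, to the single-temperature form used in ref. [1], averaged over the density profile.

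The entropy condition is mild at high energy, since $S_*$ grows logarithmically while the equilibrium entropy grows as $\mathcal E^{1/3}$. At the temperature of ref. [1], about one third of the equilibrium entropy suffices. The final temperature equals $T_E$ unless energy escapes to $k\to0$ or $k\to\infty$. Escape to high momenta occurs in classical three-wave equations [17], and we have not excluded it here.

The amplitudes also set a time scale. Decay into two thermal magnons damps the occupation of the $k=0$ Higgs mode at the local rate

$$\Gamma_H=2nc_1^2\sqrt{\frac{M}{2n|c_1|-q}}\;\coth\frac{\Delta}{4T},\tag{5}$$

independently of $c_0$. The parameters of ref. [1] give $1/\Gamma_H\approx4$ s. This is compatible with a gas that is far from equilibrium after 5 s and stationary after 30 s. It is only an order-of-magnitude comparison: the box is about twenty spin healing lengths long, and other modes may relax more slowly.

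The condition $q>0$ is necessary. At $q=0$, rotations about the magnetization axis are a symmetry. The number of magnons plus twice the number of gapped spin quanta is then conserved, so a chemical potential survives, as is familiar from magnon condensation [18]. This obstacle is separate from the long-lived nonlinear excitations reported near $q=0$ in ref. [1].

In conclusion, the single temperature of the easy-plane ferromagnet follows from its leading collisions together with any slight inhomogeneity. Our statements concern the kinetic equation with a fixed condensate in the local-density approximation. We do not derive that equation rigorously from the many-body dynamics or prove the existence of its solutions. The exactly flat box and the size of the constant $C$ remain open.

## Methods

### Quasiparticle spectrum

The energy density is

$$\sum_m\psi_m^*\Big(-\frac{\partial_x^2}{2M}+U-\mu+qm^2\Big)\psi_m+\frac{c_0}{2}N^2+\frac{c_1}{2}\mathbf F^2 .$$

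Write $\psi_0=\Phi_1$ and $\psi_{\pm1}=(\Phi_2\pm i\Phi_3)/\sqrt2$. Define $J=\mathrm{diag}(1,-1,-1)$ and $G=c_0/|c_1|-1>1$. Using $\mathbf F^2=N^2-|\Phi\cdot J\Phi|^2$, the energy density becomes, up to a field-independent term,

$$\frac{|\partial_x\Phi|^2}{2M}+\frac{|c_1|}{2}\Big[G(N-n)^2+\Big|\Phi\cdot J\Phi-\frac{q}{2|c_1|}\Big|^2\Big]-q\,\mathrm{Im}\Phi\cdot J\,\mathrm{Im}\Phi ,\tag{6}$$

with $n=(\mu-U-q/2)/(c_0+c_1)$.

The local ground state is $\Phi=\sqrt n\,e$, where $e=(\cos\theta,\sin\theta,0)$ and $\cos2\theta=q/q_c$. Let $e_\perp=(\sin\theta,-\cos\theta,0)$, $e_3=(0,0,1)$ and

$$g=Je=e\cos2\theta+e_\perp\sin2\theta .$$

Subscripts $e,\perp,3,g$ denote projections on these vectors. With $\Phi=\sqrt n\,e+X+iP$, the quadratic part of Eq. (6) is $X\cdot K_XX+P\cdot K_PP$, where

$$K_X=\epsilon+q_c(G\,ee^T+gg^T),\qquad K_P=\epsilon+q_c\,e_\perp e_\perp^T+q\,e_3e_3^T .$$

A mode with annihilation operator $\hat b$ contributes $u\,\hat b\,e^{ikx}/(2\sqrt L)+\text{h.c.}$ to $X$ and $-iw\,\hat b\,e^{ikx}/(2\sqrt L)+\text{h.c.}$ to $P$. The real vectors $u,w$ solve

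$$\omega u=K_Pw,\qquad \omega w=K_Xu,\qquad u\cdot w=1.\tag{7}$$

The third component is the magnon. With $\epsilon=q\sinh^2\alpha$ and $\tau=\tanh\alpha$,

$$\omega_s=\sqrt{\epsilon(\epsilon+q)}=q\sinh\alpha\cosh\alpha,\qquad u_3=\tau^{-1/2},\quad w_3=\tau^{1/2}.$$

For $k>0$ both $\omega_s'$ and $\omega_s''$ are positive.

The remaining block of $K_PK_X$ has the same trace and determinant as

$$\mathcal M=\begin{pmatrix}\epsilon(\epsilon+Gq_c)&q\epsilon\sqrt{G-1}\\ q\epsilon\sqrt{G-1}&(\epsilon+q_c)^2-q^2\end{pmatrix}.$$

The known squared frequencies $\omega_\pm^2$ [5,6] are thus the eigenvalues of $\mathcal M$. They are simple, and for $k\ne0$ the spectrum has four properties.

(a) Both diagonal entries of $\mathcal M$ exceed $\omega_-^2$, since the off-diagonal entry is non-zero. In particular, $\omega_-<\epsilon+q_c$.

(b) $\partial\omega_\pm/\partial q_c>0$, since $\partial\mathcal M/\partial q_c$ is positive definite.

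(c) $\omega_s<\omega_-$. The diagonal entries of $\mathcal M-\omega_s^2$ exceed $(G-1)q\epsilon$ and $q\epsilon$, respectively, so this matrix is positive definite.

(d) $\partial\omega_j/\partial\epsilon=(|u|^2+|w|^2)/2\ge1$, by differentiating Eq. (7). In particular, $\omega_j\ge\epsilon$.

### Resonances and collision amplitudes

Take a $\pm$ mode with momentum $p>0$ and frequency $\Omega$. The resonance conditions for decay and emission are

$$\omega_s(p+a)+\omega_s(a)=\Omega,\qquad \omega_s(p+b)-\omega_s(b)=\Omega .\tag{8}$$

The magnon momenta are $(k,k')=(p+a,-a)$ and $(p+b,b)$, respectively. Both left-hand sides increase strictly from $\omega_s(p)$ to infinity. By (c), each equation has exactly one positive solution.

The cubic terms of Eq. (6) that contain magnons are

$$\frac{q_c}{\sqrt n}\big[(GX_e-X_g)X_3^2+(GX_e+X_g)P_3^2-2P_gX_3P_3\big].$$

Their matrix element is $V/\sqrt L$, with

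$$V=\frac{q_c}{4\sqrt{n|\tau\tau'|}}\big[Gu_e(1-\tau\tau')-u_g(1+\tau\tau')-w_g(\tau+\tau')\big].\tag{9}$$

Here $u,w$ belong to the $\pm$ mode, and $\tau,\tau'$ to the magnons $k,k'$. For emission, $\tau'$ and $\alpha'$ are taken negative.

Projecting Eq. (7) on $g$ and on $e$ gives

$$\Omega w_g=(\epsilon_p+q_c)u_g+Gqu_e,\qquad q\epsilon_pu_g=[\Omega^2-\epsilon_p(\epsilon_p+Gq_c)]\,u_e .\tag{10}$$

Set $\rho=\alpha-\alpha'$. Resonance means $\Omega=q\sinh(\alpha+\alpha')\cosh\rho$. We also have $q\cosh(\alpha+\alpha')\cosh\rho=q+\epsilon_k+\epsilon_{k'}$. Eliminating $w_g$ from Eq. (9) then yields

$$V=q_c\,\frac{Gq\,u_e\sinh^2\rho-(\epsilon_p+\epsilon_k+\epsilon_{k'}+q_c+q)\,u_g}{4\cosh\rho\,\sqrt{n\,\omega_s(k)\,\omega_s(k')}}.\tag{11}$$

On the lower branch, (a) and Eq. (10) give $u_eu_g<0$. The two contributions to the numerator have the same sign, so $V\neq0$ for both processes.

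For decay of the upper branch at $p=0$, Eq. (7) gives $u_e=0$ and $u_g^2=\Delta/q_c$. Both magnons have $\omega_s=\Delta/2$ and $\epsilon=(q_c-q)/2$. Hence

$$V^2=\frac{q_c^3}{n\Delta}.\tag{12}$$

Along a level curve $\omega_+(p,q_c)=E$, the function $V^2$ is analytic in $q_c\in(q,\sqrt{E^2+q^2})$. It tends to the non-zero value (12) at the upper end, so its zeros on each such curve are isolated.

### Kinetic equation and resonance regions

A state is a non-negative $f$ that is constant on the orbits of $\omega_j(x,k)$. Thus $f_s$ and $f_-$ are functions of the energy $E\in(0,\infty)$. On each half of the box, $f_+$ is a function of $E\in(\min\Delta,\infty)$. Its low-energy orbits stay near one wall, so we apply every argument about $f_+$ to the two halves separately.

For test functions $\chi$ that are constant on orbits, the kinetic equation reads

$$\frac{d}{dt}\sum_j\int\frac{dx\,dk}{2\pi}\chi_jf_j=\int d\nu\,(\chi_1+\chi_2-\chi_0)\big[f_0(1+f_1)(1+f_2)-(1+f_0)f_1f_2\big].$$

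Here $d\nu=|V|^2\delta(\omega_0-\omega_1-\omega_2)\,dx\,dk_1dk_2/2\pi$, and every process $0\leftrightarrow1+2$ is counted once.

The energy $\mathcal E$ and entropy $S$ are the phase-space integrals of $\omega f$ and of $\sigma(f)=(1+f)\ln(1+f)-f\ln f$. The choices $\chi=\omega$ and $\chi=-\ln z$ give energy conservation and the entropy production

$$D=\int d\nu\prod_{i=0}^2(1+f_i)\,(z_0-z_1z_2)\ln\frac{z_0}{z_1z_2}\ \ge\ \int d\nu\prod_{i=0}^2(1+f_i)\,(z_0-z_1z_2)^2 .\tag{13}$$

By a solution we mean one that respects these balance laws, at least as inequalities:

$$\mathcal E(t)\le\mathcal E_0,\qquad S(t')-S(t)\ge\int_t^{t'}D\quad(t'>t).\tag{14}$$

Nothing else about the time evolution is used. Additional collisions that preserve Eq. (14) therefore leave the conclusions unchanged.

We need only three processes: decay of the lower branch, decay of the upper branch, and emission of the lower branch. Let $p>0$ and $q_c\in(\min q_c,\max q_c)$ vary. The energies $(E_1,E_2)$ of the two products then sweep out regions $R_-$, $R_+$ and $R_c$, respectively. For decay we order $E_1>E_2$. For emission, $E_1$ belongs to the magnon.

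The map $(p,q_c)\mapsto(p,\Omega)$ is a diffeomorphism onto its image by (b). So is $(p,\Omega)\mapsto(E_1,E_2)$. Its inverse has Jacobian of modulus $|1/\omega_s'(k)\pm1/\omega_s'(|k'|)|\ne0$, with the plus sign for decay. The three regions are therefore open and connected.

The Lipschitz condition gives $dx\ge\text{const}\cdot|dq_c|$. Consequently,

$$d\nu\ge\text{const}\cdot dE_1dE_2\tag{15}$$

on every compact subset of a region on which $V\neq0$.

The regions cover the following energies.

- On $R_-$, both $E_1+E_2$ and $E_1$ take every positive value, because $\Omega/2<E_1<\Omega$.
- On $R_+$, the sum $E_1+E_2$ takes every value above $\min\Delta$ at some point with $V\ne0$. Also, $V\neq0$ almost everywhere.
- On $R_c$, the emitting magnon takes every momentum $k>0$ with $\epsilon_k>\epsilon_*$.

For the last claim, choose $q_c<\epsilon_k/2$ and consider $\omega_s(k)-\omega_s(k-p)-\omega_-(p)$. It is negative at $p=k$ by (c). At $p=k/2$ it exceeds $3\epsilon_k/4-(\epsilon_k/4+q_c)>0$ by (a) and (d). It therefore vanishes in between.

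### Functional equations on the resonance regions

Equation (2) is a Pexider equation, and regularizing its solutions by integration is a classical method [19]. We need two versions for approximate solutions.

**Lemma 1.** *Let $z_i^{(m)}$, $i=0,1,2$, take values in $[0,1]$ and converge weakly to $z_i$. Suppose that $z_0^{(m)}(E_1+E_2)-z_1^{(m)}(E_1)z_2^{(m)}(E_2)\to0$ locally in $L^1$ on an open connected set $R$. Then $z_0=z_1z_2$ almost everywhere on $R$. Either both sides vanish almost everywhere, or all three limits are continuous and positive on the projections of $R$. In the second case the convergence holds locally in $L^1$.*

*Proof.* Testing against products $\chi_1(E_1)\chi_2(E_2)$ gives the identity.

Take an open square $I_1\times I_2$, with closure in $R$, on which $z_1z_2$ is not almost everywhere zero. Integration over $I_2$ gives

$$z_1^{(m)}(E)\int_{I_2}z_2^{(m)}-\int_{E+I_2}z_0^{(m)}\to0\quad\text{in }L^1(I_1).$$

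The first integral tends to a positive number. The second tends pointwise and boundedly to a continuous function of $E$. Thus $z_1^{(m)}$ converges in $L^1(I_1)$ to a continuous limit. The same holds for $z_2$, and hence locally for $z_0$.

The zero set of $z_1z_2$ is closed in the square. It is also open. Indeed, if $z_1(E_1)=0$, then $z_0$ vanishes on $E_1+I_2$, which is a neighbourhood of $E_1+E_2$. The case $z_2(E_2)=0$ is the same. The zero set is therefore empty.

On every square, then, $z_1z_2$ is either zero or everywhere positive. Overlapping squares are of the same type, and $R$ is connected. ∎

**Lemma 2.** *Fix a compact energy interval in each branch. There are finitely many closed squares in $R_-$, $R_+$ and $R_c$, with $V\neq0$ on them, that have the following property. Let $\varphi_s,\varphi_\pm$ be locally bounded, and let the defects*

$$r(E_1,E_2)=\varphi_0(E_1+E_2)-\varphi_1(E_1)-\varphi_2(E_2)$$

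*have total $L^1$ norm $\kappa$ on these squares. Then, for one number $\beta$, all three functions satisfy $\varphi_j=\beta E+O(\kappa)$ in $L^1$ on the given intervals.*

*Proof.* Take a square in $R_-$ and shift its centre to the origin. Let $\chi$ be a narrow smooth bump of unit integral, and define

$$\bar\varphi(E)=\iint\chi(y)\chi(y')\,\varphi_0(E+y+y')\,dy\,dy'.$$

Since $\int\chi'=0$,

$$\bar\varphi''(E)=\iint\chi'(y)\chi'(y')\,r(E+y,y')\,dy\,dy'=O(\kappa)$$

near $E=0$. Averaging $r(E,y+y')$ against $\chi(y)\chi(y')$ gives $\varphi_1=\bar\varphi+\text{const}+O(\kappa)$ in $L^1$.

Because $E_1$ takes all positive values on $R_-$, the function $\varphi_s$ is affine up to $O(\kappa)$ near every energy. On overlapping intervals the coefficients agree up to $O(\kappa)$. Hence $\varphi_s=\beta E+\gamma+O(\kappa)$ on any compact interval.

Squares in $R_\pm$ now give $\varphi_\pm=\beta E+2\gamma+O(\kappa)$ near every energy of these branches. One square in $R_c$ gives $\gamma=3\gamma+O(\kappa)$, so $\gamma=O(\kappa)$. By compactness, finitely many squares suffice. ∎

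### States of vanishing entropy production

Following a standard strategy for the Boltzmann equation [20], consider states $f^{(m)}$ with $\mathcal E\le\mathcal E_0$ and $D_m\to0$. Pass to a subsequence on which the bounded functions $z^{(m)}_j$ converge weakly. By Eqs. (13) and (15), the differences $z_0-z_1z_2$ tend to zero locally in measure on all three regions. They are bounded, so Lemma 1 applies. On $R_-$ it leaves two cases.

*Thermal case.* The limits $z_s$ and $z_-$ are continuous and positive on $(0,\infty)$. Lemma 1 on $R_+$ gives the same for $z_+$. Lemma 2, with $\varphi=-\ln z$ and $\kappa=0$, yields $z_j=e^{-\beta E}$. Along a further subsequence the convergence holds almost everywhere. Fatou's lemma and the energy bound then give $\beta=1/T>0$ and $T\le T_E$.

*Frozen case.* Here $z_-=0$. The identity on $R_c$ gives $z_s=0$ for $\epsilon_k>\epsilon_*$. Then $z_1z_2$ vanishes on an open part of $R_+$, so $z_+=0$ by Lemma 1. Non-negative functions that tend weakly to zero do so locally in $L^1$. Along a subsequence, therefore, $f^{(m)}\to0$ almost everywhere outside the slow-magnon band.

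*Convergence of the entropy.* For every $\lambda>0$,

$$\sigma(f)\le\lambda\omega f-\ln(1-e^{-\lambda\omega}).\tag{16}$$

The first term integrates to at most $\lambda\mathcal E_0$, which is arbitrarily small. The second is independent of $f$ and integrable by (d). The functions $\sigma(f^{(m)})$ are thus uniformly integrable and tight, and Vitali's theorem applies. In the thermal case $S[f^{(m)}]\to S[f_T]$. In the frozen case $\limsup S[f^{(m)}]\le S_*(\mathcal E_0)$.

*Absence of narrow peaks.* Convergence of $z$ would still allow $f$ to concentrate on small sets. We exclude this in the thermal case. Fix a compact energy interval of one branch and a small $\eta>0$. Let $B_m$ be the subset on which $|z^{(m)}-e^{-\beta E}|>\eta$.

Each energy in the interval occurs at a point of $R_-$ or $R_+$ with $V\ne0$. Near such a point, hold $E\in B_m$ fixed and vary one partner energy over a short interval. The other partner energy then varies at unit speed.

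Both partners converge in measure to their thermal values. For large $m$, uniformly in $E$, both are therefore within any prescribed $\eta'$ of these values on at least half of the short interval. For $\eta'$ small enough, $|z_0-z_1z_2|\ge\text{const}\cdot\eta$ there. Equations (13) and (15), with a finite cover, give

$$\int_{B_m}\big(1+f^{(m)}\big)\,dE\le\text{const}\cdot D_m .\tag{17}$$

Outside $B_m$, $z^{(m)}$ stays away from 0 and 1, so $f$ is a Lipschitz function of $z$. Hence $f^{(m)}\to f_T$ in $L^1$ on compact energy intervals. By (d), the group velocities are bounded below on $W$, and so $\|f^{(m)}-f_T\|_W\to0$.

### Long-time limit and time bound

*Proof of (i).* A stationary state has $D=0$ by Eq. (14). The preceding section applies to the constant sequence.

*Proof of (ii).* Equation (16) with $\lambda=1/T_E$ gives $S(t)\le S[f_{T_E}]$. Thus $S(t)$ increases to a limit $S_\infty\geq S_0$, and

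$$\int_0^\infty D\,dt\le S[f_{T_E}]-S_0.\tag{18}$$

Put $h(t)=(\int_t^\infty D)^{1/2}$, which tends to zero. The integral of $D/h$ over $\{h>0\}$ is finite, and $D=0$ almost everywhere on $\{h=0\}$. The set on which $D>h$ therefore has finite length.

Along any sequence $t_m\to\infty$ outside this set, $D\to0$. The frozen case is excluded by $S_\infty>S_*(\mathcal E_0)$. A subsequence thus converges to some $f_T$ with $S[f_T]=S_\infty$. Since $S[f_T]$ increases strictly with $T$, this temperature lies in $[T_S,T_E]$ and is the same for all subsequences.

*Proof of (iii).* By Eq. (18), it suffices to show that $d_W^2\le CD$ for all states with $\mathcal E\le\mathcal E_0$ and $S\ge S_0$.

If this fails, there are such states with $D_m/d_W(f^{(m)})^2\to0$. The energy bounds $d_W$, so $D_m\to0$. A subsequence then belongs to the thermal case, with $T\in[T_S,T_E]$.

Choose the squares of Lemma 2 for the energies that occur in $W$. Define $B_m$ on compact intervals that contain these energies and all projections of the squares. Put $\varphi^{(m)}=-\ln z^{(m)}$ outside $B_m$, and $\varphi^{(m)}=\beta E$ on $B_m$.

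Where none of the three energies lies in $B_m$, we have $|r|\le\text{const}\cdot|z_0-z_1z_2|$. On the rest of the squares $r$ is bounded, and the area is $O(D_m)$ by Eq. (17). The Cauchy–Schwarz inequality gives $\kappa=O(\sqrt{D_m})$.

Lemma 2 now yields $\varphi^{(m)}=\beta_mE+O(\sqrt{D_m})$ in $L^1$. Moreover $\beta_m\to\beta$, because $\varphi^{(m)}\to\beta E$. Together with Eq. (17), this gives

$$\|f^{(m)}-f_{1/\beta_m}\|_W=O(\sqrt{D_m}),$$

which contradicts the choice of the states. ∎

### Frozen states

At small momenta, $\omega_s\simeq v_s|k|$ and $\omega_-\simeq v_d|k|$, with $v_s^2=q/2M<v_d^2=Gq_c/2M$. Sufficiently slow magnons therefore cannot emit. By Eq. (8), two of them can merge only if their energy ratio is close to $(v_d+v_s)/(v_d-v_s)>1$. Any population confined to a sufficiently low and narrow magnon energy band is thus stationary, whatever its total energy.

To obtain Eq. (3), we use

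$$\sigma(f)\le1+\ln(1+f)=1+\ln\frac{\epsilon+\epsilon f}{\epsilon_*}-\ln\frac{\epsilon}{\epsilon_*}.$$

Averages over the $N_*$ modes of the band obey $\langle\epsilon\rangle=\epsilon_*/3$, $\langle\epsilon f\rangle\le\mathcal E/N_*$ and $\langle\ln(\epsilon/\epsilon_*)\rangle=-2$. Jensen's inequality gives the bound.

### Damping rate and experimental parameters

The golden rule for decay into two identical thermal magnons, with the inverse process subtracted, gives

$$\Gamma_H=\frac12\int dk\,V^2\,\delta\big(\Delta-2\omega_s(k)\big)\coth\frac{\Delta}{4T}=\frac{V^2}{2\omega_s'(k_0)}\coth\frac{\Delta}{4T}.$$

Here $k_0=\sqrt{M(q_c-q)}$ and $\omega_s'(k_0)=q_ck_0/(M\Delta)$. Inserting Eq. (12) yields Eq. (5).

From ref. [1] we take $q_c/2\pi=2.34$ Hz, $q/2\pi=0.30$ Hz, $T/2\pi=57$ Hz and $n\approx400\,\mu\text{m}^{-1}$. The spin healing length is $\xi=(2Mq_c)^{-1/2}\approx5\,\mu$m, and

$$\Gamma_H=\frac{q_c\coth(\Delta/4T)}{n\xi\sqrt{8(1-q/q_c)}}\approx0.27\ \text{s}^{-1}.$$

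To estimate the entropy threshold, we keep only the two spin modes and treat them as free particles, since $T\gg q_c$. Then $S\approx3\mathcal E/T\approx3\zeta(3/2)L\sqrt{MT/2\pi}\approx11\,L/\xi$. At this energy the right-hand side of Eq. (3) is about $3.4\,L/\xi$.
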